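# Exponentially accurate random walk models for symmetric Lévy–Feller diffusion in arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct random walks, discrete in space and time, for the symmetric stable process of index $0<\alpha<2$, either free or absorbed outside an arbitrary open set of $\mathbb R^d$. The space step is $h$, refined by a fixed factor next to the boundary, and the time step is $\tau=\mu h^\alpha$. For any prescribed $\theta<1$, the walk reproduces exactly the part of the spectrum below $\theta(\pi/h)^\alpha$. Its total variation error at time $t$ is at most $\exp(-\theta t(\pi/h)^\alpha)$, uniformly in the starting point and in the set. We prove that the constant $\pi^\alpha$ cannot be improved.

## 1. Introduction

A symmetric Lévy–Feller diffusion of index $\alpha\in(0,2)$ in $\mathbb R^d$ is the Lévy process $X$ whose density $g_t$ has the characteristic function
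$$\hat g_t(\kappa)=\exp(-t|\kappa|^\alpha).\tag{1.1}$$
Let $D$ be a non-empty open set, and absorb the particle at the time $\zeta=\inf\{t\ge0:X_t\notin D\}$. The density $P_t(x,z)$ of the surviving particle is the Green function of
$$\partial_tu=-(-\Delta)^{\alpha/2}u\ \text{ in }D,\qquad u=0\ \text{ outside }D.\tag{1.2}$$
We write $P_t=e^{-tL}$ on $L^2(D)$, and $V_\Lambda$ for the spectral subspace of $L$ belonging to $[0,\Lambda]$. For $D=\mathbb R^d$ this is a space of band-limited functions. For bounded $D$ it is spanned by the eigenfunctions with eigenvalue at most $\Lambda$.

Gorenflo, De Fabritiis and Mainardi [1] presented three lattice walks that converge in distribution to (1.1) on the line. They gave no rate, and their convergence statements do not cover the absorption used in their simulations.

Algebraic rates in free space have since been obtained [2,3]. Powers of the discrete Laplacian give non-negative weights and second order accuracy [4,5]. The spectral weights of Huang and Oberman [5] have the exact symbol up to the Nyquist frequency $\pi/h$, but they are non-negative only for $\alpha\le1$ and are designed for the whole line.

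In a bounded domain the solution is singular at the boundary, and the published positive schemes known to us converge algebraically [6,7]. Exponential convergence is known for $hp$ finite elements for the stationary problem in polygons [8], but that method does not define a random walk.

Here we obtain exponential convergence with non-negative transition probabilities, for every $0<\alpha<2$ and every open set, with the optimal constant in the exponent. The setting of [1] is the case $D=\mathbb R$. To our knowledge, exponential accuracy of a positive scheme has not been shown before even on an interval.

Our model corrects Ulam's cell-to-cell discretization [9,10]. The aim of being exact on an invariant subspace also appears in Markov cubature for polynomial processes [11]. Three tools are adapted from earlier work:

- reconstruction from local averages through a Poincaré inequality [12,13];
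- functional calculus for kernels with polynomial decay [14–16];
- an interior gradient bound for $P_t$, due to Kulczycki and Ryznar [17].

We prove the versions we need. The main new step is to show that the correction is dominated pointwise by $P_\tau$, however irregular the boundary is.

## 2. Outline of the general theory

### 2.1. Grids, walks and results

Fix a positive integer $M$ and cover $\mathbb R^d$ by the lattice cubes of side $h$. Those at distance less than $Mh$ from $\partial D$ are called *boundary cubes*.

An *$(h,M)$-grid* is obtained by dividing every boundary cube, and possibly other lattice cubes, into $M^d$ equal cubes. It is *minimal* if only the boundary cubes are divided. The pieces that meet $D$ are the *cells* $C_j$. For $D=\mathbb R^d$ the minimal grid is the ordinary lattice. For bounded $D$ with $|\partial D|=0$ it has $(1+o(1))|D|h^{-d}$ cells as $h\to0$.

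Put $t_n=n\tau$. A *random walk model* consists of transition probabilities $p_{jk}\ge0$ with $\sum_kp_{jk}\le1$, together with a sub-probability vector $y^x(t_1)$ for the first step from each point $x\in D$. Missing mass represents absorption. The sojourn probabilities obey the transition law
$$y^x_k(t_{n+1})=\sum_jy^x_j(t_n)\,p_{jk},\qquad n\ge1.\tag{2.1}$$
As in [1], we compare them with cell integrals of the Green function:
$$E_n=\sup_{x\in D}\sum_j\Big|y^x_j(t_n)-\int_{C_j}P_{t_n}(x,z)\,dz\Big|.$$

**Theorem 1.** *Let $d\ge1$, $0<\alpha<2$ and $0<\theta<1$. There are $M$ and $\mu_0$, depending only on $d,\alpha,\theta$, with the following property. For every open $D$, every $h>0$, every $(h,M)$-grid and every $\mu\ge\mu_0$, there is a model with $\tau=\mu h^\alpha$ such that*
$$\sum_jp_{jk}\int_{C_j}f=\int_{C_k}P_\tau f\qquad\text{for all }k\text{ and all }f\in V_{\theta(\pi/h)^\alpha},\tag{2.2}$$
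$$E_n\le\exp\big(-\theta(\pi/h)^\alpha t_n\big)\qquad\text{for all }n\ge1.\tag{2.3}$$

**Theorem 2.** *Fix $D$, $M$, $\mu>0$ and $\theta>1$. There are $c,h_0>0$ such that every model on the minimal $(h,M)$-grid, with $h\le h_0$ and $\tau=\mu h^\alpha$, satisfies*
$$E_n+E_{n+1}\ge c\,\exp\big(-\theta(\pi/h)^\alpha t_n\big)\qquad\text{for all }n\ge1.$$

The uniform lattice of step $h$ is itself an $(Mh,M)$-grid. Theorem 1 therefore also gives $E_n\le\exp(-ct_n/h^\alpha)$ without any refinement, in every open set, with $c=c(d,\alpha)>0$.

### 2.2. Conventions

By scaling we take $h=1$, so that $\tau=\mu$. Functions in $L^2(D)$ and functions of $L$ are extended by zero outside $D$. Operators are identified with their kernels, and inequalities between them are meant pointwise, almost everywhere.

The constants in $\lesssim$ depend only on $d$, $\alpha$ and the cut-off functions chosen below. **They never depend on $D$, the grid, $M$ or $\tau$.**

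Let $\Pi$ be the operator that averages over each piece of the grid, including the pieces outside $D$, and let $\Pi^\perp=I-\Pi$. Put
$$\rho(x,z)=(1+|x-z|)^{-d-\alpha},\qquad \|A\|_\rho=\operatorname{ess\,sup}|A|/\rho,\qquad \omega_t=1-P_t1 .$$
Thus $\omega_t$ is the probability of absorption by time $t$, and it equals $1$ outside $D$.

We use the standard estimates [18]
$$g_t(x)\asymp\min(t^{-d/\alpha},\,t|x|^{-d-\alpha}),\qquad |\nabla g_t(x)|\lesssim\frac{g_t(x)}{t^{1/\alpha}+|x|}.\tag{2.4}$$
Regarding $g_t$ as a convolution operator, we have $g_t\asymp\rho$ for $1\le t\le4$. Each of the operator products $\rho\rho$, $\Pi\rho$ and $g_t\rho$ with $0<t\le4$ is $\lesssim\rho$, and so are their transposes.

The kernel $P_t$ is symmetric, is continuous on $D\times D$, and satisfies Hunt's formula [19]
$$P_t(w,z)=g_t(z-w)-r_t(w,z),\qquad r_t(w,z)=\mathbb E_w\big[g_{t-\zeta}(z-X_\zeta);\,\zeta<t\big].\tag{2.5}$$
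This holds for all $z\in D$ and almost all other $z$. Integrating in $w$ gives $\omega_t=\int r_t(w,\cdot)\,dw$.

### 2.3. Three lemmas

**Lemma 1.** *There is $\sigma=\sigma(d,\alpha)>1$ with the following property. Let $T$ be a self-adjoint contraction on $L^2(\mathbb R^d)$ with real kernel and $\|T\|_\rho\le A$. Let $\beta$ be a compactly supported function of Gevrey class $\sigma$. Let $F$ be holomorphic in a complex neighbourhood $\Omega$ of its support, with $(\beta F)(0)=0$. Then*
$$\|(\beta F)(T)\|_\rho\le C(d,\alpha,A,\beta,\Omega)\,\sup_\Omega|F|.$$

*Proof.* Put $\Gamma_s=e^{isT}-I$ and $m(s)=1+\|\Gamma_s\|_\rho$. The exponential series shows that $m$ is finite and is bounded for $|s|\le1$.

Since $|e^{isu}-1|\le|su|$, the rows of the symmetric kernel $\Gamma_s$ have $L^2$ norm at most $C|s|$. Splitting a row at distance $R$ from the diagonal bounds its $L^1$ norm by $C(|s|R^{d/2}+m(s)R^{-\alpha})$. Optimizing $R$ gives the bound $C|s|^\nu m(s)^{1-\nu}$, where $\nu=2\alpha/(d+2\alpha)$.

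In $\int\Gamma_s(x,w)\Gamma_s(w,z)\,dw$, one of $|x-w|$ and $|w-z|$ is at least $|x-z|/2$. Hence the identity $\Gamma_{2s}=2\Gamma_s+\Gamma_s^2$ gives
$$m(2s)\le C|s|^\nu m(s)^{2-\nu},\qquad |s|\ge1/2 .$$
By iteration, $\log m(s)\le C(1+|s|)^\gamma$ with $\gamma=\log_2(2-\nu)<1$.

Choose $1<\sigma<1/\gamma$. By Cauchy's estimates, $\beta F$ is of Gevrey class $\sigma$, with bounds proportional to $\sup_\Omega|F|$. Therefore $(\beta F)(u)=\int\Phi(s)e^{isu}ds$ with $|\Phi(s)|\le Ce^{-c|s|^{1/\sigma}}\sup_\Omega|F|$. Since $\int\Phi=0$, we have $(\beta F)(T)=\int\Phi(s)\Gamma_s\,ds$, and the bound follows. ∎

For $0<a<b$, a *cut-off for $(a,b)$* is a function $0\le\chi\le1$ that equals $1$ near $[0,a]$, is supported in $[0,b)$, and for which $\beta(u)=\chi(-\log u)$ is of Gevrey class $\sigma$. We also write $\chi$ for $\chi(L)$. Then
$$|\chi e^{tL}|\lesssim e^{bt}P_1\rho\lesssim e^{bt}\rho\qquad(t\ge0),\tag{2.6}$$
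$$\|(I-\chi)P_t\|_\rho\lesssim e^{-at}\qquad(t\ge1),\tag{2.7}$$
$$|\chi e^{tL}1-1|\lesssim e^{bt}(\omega_1+\rho\,\omega_1)\qquad(t\ge0).\tag{2.8}$$

To see this, apply Lemma 1 with $T=P_1$, cutting the functions off outside the spectrum.

For (2.6), use $\beta(u)u^{-t-1}$ and multiply by $P_1$. For (2.7), use $(1-\beta(u))u^{\lfloor t\rfloor}$ and multiply by $P_{t-\lfloor t\rfloor}$. For (2.8), write $\beta(u)u^{-t}=u+(1-u)F_1(u)$, where
$$F_1(u)=\beta(u)\frac{u^{-t}-u}{1-u}-(1-\beta(u))\frac u{1-u}.$$
The first quotient is holomorphic at $u=1$, so $\|F_1(T)\|_\rho\lesssim e^{bt}$. Finally, $\chi e^{tL}1=1-\omega_1+F_1(T)\omega_1$.

**Lemma 2.** *For $f$ in the form domain of $L$,*
$$\|\Pi^\perp f\|_2^2\le\pi^{-\alpha}\|L^{1/2}f\|_2^2 .$$

*Proof.* The first non-zero Neumann eigenvalue of a cube of side at most $1$ is at least $\pi^2$. Thus $\Pi^\perp\le\pi^{-2}(-\Delta)$ in the sense of quadratic forms on $\mathbb R^d$.

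The Löwner–Heinz inequality allows us to raise both sides to the power $\alpha/2$, which leaves the projection $\Pi^\perp$ unchanged. The form of $L$ is the restriction of the form of $(-\Delta)^{\alpha/2}$. ∎

From now on $u_t$ denotes **either** $\omega_t$ **or** $P_t(\cdot,x_0)$ for some $x_0\in D$.

The Lévy density of $X$ dominates $c_0\rho(0,\cdot)$ for some $c_0>0$. Split off an independent compound Poisson process with that density, and call its jumps *marked*. Let $P_t'\le P_t$ be the symmetric semigroup obtained by also killing the particle at its first marked jump.

**Lemma 3.** *We have*
$$u_t\ge c_0\int_0^tP_s'\rho\,u_{t-s}\,ds,\tag{2.9}$$
$$\rho\,u_{t+s}\lesssim\rho\,u_t\qquad(0\le s\le4\le t),\tag{2.10}$$
$$P_1\rho\lesssim\int_0^1P_s'\rho\,ds,\tag{2.11}$$
$$P_1\rho\,u_t\lesssim u_t\qquad(t\ge5).\tag{2.12}$$

*Proof.* Conditioning on the first marked jump gives (2.9), and also
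$$P_1=P_1'+c_0\int_0^1P_s'\rho P_{1-s}\,ds.$$
Multiply this identity by $\rho$ on the right. Since $P_1'\rho=P_s'P'_{1-s}\rho\lesssim P_s'\rho$ for $0\le s\le1$, we obtain (2.11).

Inequality (2.10) follows from $P_{t+s}\le g_sP_t$ and from $\omega_{t+s}=\omega_s+P_s\omega_t\le\omega_t+g_s\omega_t$.

Combining (2.11), (2.10) and (2.9) gives
$$P_1\rho u_t\lesssim\int_0^1P_s'\rho u_{t-s}\,ds\lesssim u_t.\qquad∎$$

## 3. The random walk model

### 3.1. Transition probabilities

Fix numbers
$$\theta\pi^\alpha=\Lambda_0<\Lambda_1<\Lambda_2<\Lambda_3<\Lambda_4<\pi^\alpha.$$
Let $\chi_i$ be a cut-off for $(\Lambda_i,\Lambda_{i+1})$, and put $\chi=\chi_3$.

By Lemma 2, the operator $H=\chi\Pi^\perp\chi$ has its spectrum in $[0,\Lambda_4/\pi^\alpha]\subset[0,1)$. By (2.6), $\|H\|_\rho\lesssim1$. Lemma 1 with $F(u)=u/(1-u)$ then gives $\|(I-H)^{-1}-I\|_\rho\lesssim1$. Define
$$Z=\Pi^\perp\chi(I-H)^{-1}\chi,\qquad K=P_\tau(I+Z),$$
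$$p_{jk}=\frac1{|C_j|}\int_{C_j}dx\int_{C_k}K(z,x)\,dz.\tag{3.1}$$
Omitting $Z$ would give Ulam's method. Note that $\|Z\|_\rho\lesssim1$.

If $f\in V_{\Lambda_3}$, then $\chi f=f$ and $\chi\Pi f=(I-H)f$. Hence $Z\Pi f=\Pi^\perp f$, that is,
$$(I+Z)\Pi f=f,\qquad K\Pi f=P_\tau f\qquad(f\in V_{\Lambda_3}).\tag{3.2}$$
The left side of (2.2) equals $\int_{C_k}K\Pi f$, so (2.2) holds.

On the line, with the ordinary lattice, the model is translation invariant and has an explicit generating function. Put $s(\kappa)=\sin(\kappa/2)/(\kappa/2)$. At fixed $|\kappa|\le\pi$, the operator $\Pi$ projects onto the unit vector $(s(\kappa+2\pi m))_{m\in\mathbb Z}$, and $\chi$ acts only on the component $m=0$. Consequently
$$\tilde p(e^{i\kappa})=B\,e^{-\tau|\kappa|^\alpha}+(1-B)\sum_m s(\kappa+2\pi m)^2e^{-\tau|\kappa+2\pi m|^\alpha},$$
where
$$B=\frac{\chi(|\kappa|^\alpha)^2s(\kappa)^2}{1-\chi(|\kappa|^\alpha)^2\,(1-s(\kappa)^2)}.$$

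It remains to prove that the numbers (3.1) are probabilities.

### 3.2. The main estimate

**Lemma 4.** *For every $\varepsilon>0$ there is $M$, independent of $D$, such that on every $(1,M)$-grid*
$$|\chi\Pi^\perp u_\tau|\le\varepsilon\,\rho\,u_\tau\qquad\text{whenever }\tau\ge\max(8,2M^\alpha).$$

*Proof.* We split $\int|\chi(x,z)|\,|\Pi^\perp u_\tau(z)|\,dz$ over the unit lattice cubes $U$. Cubes that do not meet $D$ contribute nothing.

*(a) Inner cubes.* We first show that
$$|\nabla u_\tau(z)|\lesssim u_\tau(z)\qquad\text{if }\operatorname{dist}(z,D^c)\ge1\text{ and }\tau\ge2.\tag{3.3}$$
Since $|z-X_\zeta|\ge1$, (2.4) gives $|\nabla_zr_t(w,z)|\lesssim r_t(w,z)$. Integration in $w$ proves (3.3) for $\omega_\tau$.

For $u_\tau=P_\tau(\cdot,x_0)$, fix a small $s_0\le1/2$. We choose it so that, with probability at least $1/2$, the particle makes no marked jump and moves less than distance $1$ before time $2s_0$. For $s_0\le s\le2s_0$, (2.5) then gives
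$$|\nabla_zP_s(z,w)|\lesssim\rho(z,w)\lesssim(P_s'\rho)(z,w).$$
As $u_\tau=P_su_{\tau-s}$, we get $|\nabla u_\tau(z)|\lesssim(P_s'\rho u_{\tau-s})(z)$. Averaging over $s$ and using (2.9) proves (3.3).

Because $D$ is arbitrary, (3.3) can be rescaled. It gives $|\nabla u_\tau|\lesssim u_\tau/M$ at distance at least $M$ from $D^c$, provided $\tau\ge2M^\alpha$. Thus $|\Pi^\perp u_\tau|\lesssim u_\tau/M$ on every cube that meets $D$ and is not a boundary cube. These cubes contribute $\lesssim M^{-1}\rho u_\tau$.

*(b) Smoothing on a boundary cube.* Let $U$ be a boundary cube with centre $z_U$. Its pieces have side $1/M$. The $L^1$ Poincaré inequality and (2.4) give, for $0<s\le2$,
$$\int_U|\Pi^\perp g_s(\cdot-v)|\lesssim\min(1,M^{-1}s^{-1/\alpha})\,\rho(z_U,v).$$
Put $\varepsilon_M=\int_0^2\min(1,M^{-1}s^{-1/\alpha})\,ds$, which tends to $0$ as $M\to\infty$. By (2.5), and because $g_{3-\zeta}\asymp\rho$ when $\zeta<2$,
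$$\int_1^2dt\int_U|\Pi^\perp r_t(w,\cdot)|\lesssim\varepsilon_M\,\mathbb E_w[\rho(z_U,X_\zeta);\zeta<2]\lesssim\varepsilon_M\int_Ur_3(w,\cdot).$$
Using $r_3\le g_3\lesssim\rho$ for the first bound below, and integrating in $w$ for the second, we obtain
$$\int_1^2dt\int_U|\Pi^\perp P_t(\cdot,w)|\lesssim\varepsilon_M\,\rho(z_U,w),\qquad\int_1^2dt\int_U|\Pi^\perp\omega_t|\lesssim\varepsilon_M\int_U\omega_3.\tag{3.4}$$

For $1\le t\le2$ we have $\omega_\tau=\omega_t+P_t\omega_{\tau-t}$, with $\omega_{\tau-t}\le\omega_\tau$ and $\omega_3\le\omega_\tau$. Averaging over $t$, (3.4) yields
$$\int_U|\Pi^\perp\omega_\tau|\lesssim\varepsilon_M(\rho\,\omega_\tau)(z_U).$$
Multiply by $\rho(x,z_U)$ and sum over $U$. The boundary cubes contribute $\lesssim\varepsilon_M\rho\,\omega_\tau$, which completes the proof for $\omega_\tau$.

For $u_\tau=P_\tau(\cdot,x_0)$ we have $u_\tau=P_tu_{\tau-t}$ and $u_{\tau-t}\lesssim\rho u_{\tau-3}$. So (3.4) yields only
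$$\int_U|\Pi^\perp u_\tau|\lesssim\varepsilon_M(\rho\,u_{\tau-3})(z_U).\tag{3.5}$$
In thin parts of $D$, $u_{\tau-3}$ can be far larger than $u_\tau$. We therefore distinguish two kinds of boundary cubes. Let $U^*$ be the concentric cube of side $3$, let $\eta>0$, and put
$$q_U(s)=\langle1_{U^*},P_s'1_{U^*}\rangle .$$
By the spectral theorem, $q_U$ is the Laplace transform of a positive measure of mass at most $3^d$.

*(c) Boundary cubes with $q_U(4)\ge\eta$.* For $3\le s\le4$ we have $q_U(s)\ge\eta$. By (2.10), we also have $\rho u_{\tau-s}\gtrsim(\rho u_{\tau-3})(z_U)$ on $U^*$. Integrating (2.9) over $U^*$ gives
$$\eta\,(\rho u_{\tau-3})(z_U)\lesssim\int_{U^*}u_\tau\lesssim(\rho u_\tau)(z_U).$$
By (3.5), these cubes contribute $\lesssim\varepsilon_M\eta^{-1}\rho u_\tau$.

*(d) Boundary cubes with $q_U(4)<\eta$.* Here the kernel $\chi$ itself is small. Let $z\in U$ and $0<s<1$. Use (2.6) and (2.11), splitting the time integral at $s$, to get
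$$|\chi(z,x)|\lesssim s\,\rho(z,x)+(P_s'\rho)(z,x).$$
For $w\notin U^*$ we have $g_s(w-z)\lesssim s\rho(z,w)$. Hence
$$(P_s'\rho)(z,x)\lesssim\big(s+P_s'1_{U^*}(z)\big)\rho(z,x).$$
The Cauchy–Schwarz inequality, followed by Hölder's inequality for the spectral measure, gives
$$P_s'1_{U^*}(z)\le\|g_{s/2}\|_2\,q_U(s)^{1/2}\lesssim s^{-d/(2\alpha)}\eta^{s/8}.$$
Since $\chi$ is symmetric and $\rho|\Pi^\perp u_\tau|\lesssim\rho u_\tau$, these cubes contribute
$$\lesssim\big(s+s^{-d/(2\alpha)}\eta^{s/8}\big)\rho u_\tau.$$

To finish, choose first $s$ small, then $\eta$ small, and then $M$ large. ∎

### 3.3. Positivity

By (2.6), $|\chi(I-H)^{-1}|\lesssim P_1\rho$. Lemma 4 and (2.12) therefore give
$$|Z^*u_\tau|=|\chi(I-H)^{-1}\chi\Pi^\perp u_\tau|\lesssim\varepsilon P_1\rho\,u_\tau\lesssim\varepsilon u_\tau.$$
Fix $\varepsilon$, and with it $M$, so that $|Z^*u_\tau|\le u_\tau/2$.

Taking $u_\tau=P_\tau(\cdot,z)$ gives
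$$\tfrac12P_\tau(z,x)\le K(z,x)\le\tfrac32P_\tau(z,x).$$
Taking $u_\tau=\omega_\tau$ and using $Z^*1=0$ gives
$$\int K(z,x)\,dz=1-\omega_\tau(x)-Z^*\omega_\tau(x)\le1.$$
Thus $p_{jk}\ge0$ and $\sum_kp_{jk}\le1$.

## 4. Convergence results

### 4.1. The first step and the proof of (2.3)

A point mass does not belong to $V_\Lambda$, and its high frequencies contaminate the low ones when cell averages are taken. We choose the first step to cancel this effect in advance.

Put
$$N=(I+Z)\Pi-I,\qquad S=K\Pi=P_\tau+P_\tau N.$$
The operator $S$ performs one step of the walk on densities. We have $\|NA\|_\rho\lesssim\|A\|_\rho$ for every kernel $A$. Also $\Pi N=0$, so $\int Nf=0$ for $f\in L^1$.

By (3.2), $N$ vanishes on $V_{\Lambda_3}$. Hence $N=N(I-\chi_2)$, and (2.7) gives $\|NP_t\|_\rho\lesssim e^{-\Lambda_2t}$ for $t\ge1$. By induction on $n$,
$$S^nP_t=P_{n\tau+t}+\sum_{k<n}P_{(n-k)\tau}\,NS^kP_t.\tag{4.1}$$
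Apply $N$ to this identity. The numbers $b_n=e^{\Lambda_2(n\tau+t)}\|NS^nP_t\|_\rho$ then satisfy $b_n\lesssim1+\sum_{k<n}b_k$. Therefore, with $C$ independent of $\tau$,
$$\|NS^kP_t\|_\rho\le C^{k+1}e^{-\Lambda_2(k\tau+t)},\qquad t\ge1.\tag{4.2}$$

Define
$$K_0=P_\tau-\sum_{k\ge0}\chi_0e^{k\tau L}NS^kP_\tau,\qquad y_j^x(t_1)=\int_{C_j}K_0(z,x)\,dz.$$
For large $\tau$ the series converges, by (2.6) and (4.2). It is controlled by
$$\delta=\sum_{k\ge0}C^{k+1}e^{-(k+1/2)\tau(\Lambda_2-\Lambda_1)},$$
which tends to $0$ as $\tau\to\infty$. We assume $\tau\ge10$ and check three properties.

*Non-negativity.* Write $K_0=P_{\tau/2}(I-Y)P_{\tau/2}$, where
$$Y=\sum_{k\ge0}\chi_0e^{(k+1/2)\tau L}NS^kP_{\tau/2}.$$
By (2.6) and (4.2), $|Y|\lesssim\delta P_1\rho$. By (2.12), $|YP_{\tau/2}|\lesssim\delta P_{\tau/2}$. Hence $K_0\ge0$ when $\delta$ is small.

*Total mass.* Since $\int Nf=0$,
$$\int K_0(z,x)\,dz=1-\omega_\tau(x)-\sum_k\big\langle\chi_0e^{k\tau L}1-1,\ NS^kP_{\tau/2}\,P_{\tau/2}(\cdot,x)\big\rangle.$$
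By (2.8) and (4.2), the sum has modulus $\lesssim\delta\,(P_{\tau/2}\rho\,\omega_1)(x)$. By (2.12),
$$P_{\tau/2}\rho\,\omega_1\le P_{\tau/2-1}P_1\rho\,\omega_5\lesssim P_{\tau/2-1}\omega_5\le\omega_\tau.$$
So the mass is at most $1$ when $\delta$ is small.

*Error.* The transition law (2.1) gives $y_j^x(t_{n+1})=\int_{C_j}(S^nK_0)(z,x)\,dz$. On the range of $\chi_0$, the operator $S$ acts as $P_\tau$. Thus (4.1) gives
$$S^nK_0-P_{(n+1)\tau}=\sum_{k<n}(I-\chi_0)P_{(n-k)\tau}NS^kP_\tau-\sum_{k\ge n}\chi_0e^{(k-n)\tau L}NS^kP_\tau.$$
By (2.6), (2.7) and (4.2), the $k$-th term in either sum has $\rho$-norm
$$\lesssim e^{-\Lambda_0(n+1)\tau}\,C^{k+1}e^{-(k+1)\tau(\Lambda_2-\Lambda_1)}.$$
Consequently
$$|S^nK_0-P_{t_{n+1}}|\lesssim\delta\,e^{-\Lambda_0t_{n+1}}\rho,\qquad n\ge0.$$
Integrating in $z$ gives (2.3) when $\delta$ is small.

These conclusions were obtained for almost every $x$. They hold for every $x\in D$, because $x\mapsto P_{\tau/2}(\cdot,x)$ is continuous from $D$ to $L^1$. All the conditions imposed on $\tau$ depend only on $d,\alpha,\theta$. This proves Theorem 1. ∎

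### 4.2. Proof of Theorem 2

Rescale to $h=1$ about a lattice point close to a fixed point of $D$. As the original step tends to $0$, the rescaled set contains larger and larger balls about the origin. On these balls the minimal grid is the ordinary lattice. Let $\Pi_0$ denote averaging over the ordinary lattice cubes.

The matrix $(p_{jk})$ contracts the $\ell^1$ norm. Hence the exact cell probabilities satisfy (2.1) up to an $\ell^1$ error of $E_n+E_{n+1}$. Integrating over the starting point against $f\in L^1(D)$ gives
$$\|\Pi P_{t_{n+1}}f\|_1\le\|\Pi P_{t_n}f\|_1+(E_n+E_{n+1})\|f\|_1.\tag{4.3}$$

Take $\pi^\alpha<a<b=\theta\pi^\alpha$, and now let $\chi$ be a cut-off for $(a,b)$. We construct a Schwartz function $f_0$, with $\hat f_0$ supported in $\{|\kappa|^\alpha\le a\}$, such that
$$\Pi_0f_0=0,\qquad \Pi_0g_\tau f_0\ne0 .$$

Let $\varphi\ne0$ be smooth and supported in a sufficiently small ball about $(\pi-\eta)e_1$, with $\eta>0$ small. With $s(\kappa)=\prod_i\sin(\kappa_i/2)/(\kappa_i/2)$, define $f_0$ by
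$$s(\kappa)\hat f_0(\kappa)=\varphi(\kappa)-\varphi(\kappa+2\pi e_1).$$
By Poisson summation, the cell integrals of $f_0$ have the Fourier series $\sum_m(s\hat f_0)(\kappa+2\pi m)$, which vanishes. For $g_\tau f_0$, the corresponding series on the support of $\varphi$ is
$$\varphi(\kappa)\big(e^{-\tau|\kappa|^\alpha}-e^{-\tau|\kappa-2\pi e_1|^\alpha}\big),$$
which does not vanish identically.

Insert $f=\chi e^{t_nL}f_0$ into (4.3). By (2.6),
$$\|\Pi P_\tau\chi f_0\|_1-\|\Pi\chi f_0\|_1\lesssim e^{bt_n}(E_n+E_{n+1})\|f_0\|_1.\tag{4.4}$$
The left side does not depend on $n$.

As the rescaled sets exhaust $\mathbb R^d$, $P_t\to g_t$ strongly in $L^2$. The operator $\chi$ is a continuous function of $P_1$, so $\chi f_0\to f_0$ in $L^2$. The common majorant $C\rho|f_0|$ gives convergence in $L^1$ as well. Likewise $P_\tau\chi f_0\to g_\tau f_0$ in $L^1$.

The left side of (4.4) therefore tends to $\|\Pi_0g_\tau f_0\|_1>0$. Undoing the scaling proves Theorem 2. ∎

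## 5. Conclusions

Under the scaling $\tau=\mu h^\alpha$, random walks can approximate symmetric Lévy–Feller diffusion with error $\exp(-\theta t(\pi/h)^\alpha)$ for every $\theta<1$ and for no $\theta>1$. The boundary, however rough, does not change this exponent, and $\alpha=1$ needs no separate treatment.

The low spectrum is reproduced exactly. By (2.2), each eigenvalue $\lambda\le\theta(\pi/h)^\alpha$ of $L$ gives the eigenvalue $e^{-\tau\lambda}$ of the transition matrix. The eigenvector consists of the cell integrals of the eigenfunction, and Lemma 2 shows that no multiplicity is lost. On an interval, $\lambda_k\sim(k\pi/|D|)^\alpha$ [20]. On the minimal grid, a fraction at least $\theta^{1/\alpha}-o(1)$ of all eigenvalues of the matrix is therefore exact.

The restriction $\alpha<2$ is necessary for (2.2). For Brownian motion on the line, (2.2) would say that the non-negative step function $\sum_jp_{jk}1_{C_j}$ has the same Fourier transform near $0$ as $g_\tau1_{C_k}$. Testing with Fejér kernels shows that this step function is integrable. An entire characteristic function is determined among characteristic functions by its values near $0$ [21]. The two functions would thus coincide, which is impossible.

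Our results concern attainable accuracy rather than computational cost. The model is explicit on the line, but in a domain its coefficients are defined through $L$ itself. We have not evaluated $M$ or $\mu_0$, and we report no numerical experiments. We leave open whether the optimal constant can be reached in smooth domains without refining the boundary cubes.
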